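\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\Ff{\mathcal F}
\def\Xt{\widetilde X}

\title{Adjoint divisors and the Alexander polynomial\\ of plane curves with ordinary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For a plane curve with ordinary singularities, the order of a root of the Alexander polynomial is bounded in terms of the genera of the components, unless the root comes from a pencil. For arrangements of conics and lines with ordinary singularities, the possible orders are determined.
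\end{abstract}

\section{Introduction}

The roots of the Alexander polynomial of a reduced complex plane curve of degree $d$ are $d$-th roots of unity. A root of order $N>1$ contributes to the irregularity of the cyclic multiple plane
\begin{equation}\label{eq:cover}
  z^N=f(x,y),
\end{equation}
where $f=0$ is the equation of the curve. For an arrangement of non-concurrent lines it is now known that $N\le5$. Once conics are allowed, larger orders appear, and one may ask whether they are bounded and which of them occur. We answer both questions for arrangements with ordinary singularities. Apart from the unions of members of a pencil of lines or conics, \emph{the orders that occur are exactly $1,2,\dots,8$, and the order $8$ characterizes the Hesse arrangement of twelve conics}; see Theorem~\ref{th:conics}.

The method applies to any curve $C$ with ordinary singularities. A root of order $N$ singles out a blow-up $X$ of the plane on which the strict transform $B$ of $C$ is divisible by $N$. Propositions~\ref{p:nef}, \ref{p:square} and~\ref{p:ineq} establish the following properties:
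\begin{enumerate}
\item One has $B^2\le0$, and in case of equality the root comes from a pencil.
\item Unless $B$ consists of fibres of a ruling, a holomorphic $1$-form on (\ref{eq:cover}) makes an adjoint divisor of $B$ pseudo-effective, so that the logarithmic Miyaoka--Yau inequality applies.
\end{enumerate}
Together with the nefness of $K+B/N$ on a suitable model, they give a bound for $N$ that involves neither the degree nor the multiplicities of the singular points. The precise statement is Theorem~\ref{th:main}. For instance, if all the components are rational, every root of order at least $12$ comes from a pencil. If $C$ is irreducible of geometric genus $g$, every root has order at most $2g+37$.

Theorem~\ref{th:main} is proved in \S\ref{s:order}. The irreducible curves, the conic-line arrangements and the examples are treated in \S\ref{s:appl}. We do not claim that the constants in Theorem~\ref{th:main} are optimal. Curves with tangent branches are not considered, and the existence of a root of order $5$ for line arrangements is not decided here.

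S.~Papadima and A.~Suciu conjectured in \cite{PS} that $N\le4$ for non-concurrent lines. The bound $N\le5$ is due to B.~Xie, C.~Yu and Z.~Zheng \cite{XYZ}. Their proof uses Hirzebruch's inequality, and the idea of bounding $N$ through the Miyaoka--Yau inequality already appears there. A.~Dimca, P.~Pokora and G.~Sticlaru \cite{DPS} computed the Alexander polynomials of the Hesse arrangement of conics \cite{DLPU,KRS} and of some of its degenerations, and found roots of order $7$. Examples~\ref{ex:8} and~\ref{ex:7} are thus not new; we verify them for completeness. Inequalities of Hirzebruch type for conic-line arrangements were obtained by P.~Pokora and T.~Szemberg \cite{PSz}. We know of no earlier upper bound for $N$, independent of the degree, for these arrangements. The link between irregular cyclic coverings and pencils goes back to M.~de~Franchis; see \cite{CC}.

\section{Eigenforms and pencils}\label{s:forms}

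In this section we attach a nef class to a root of the Alexander polynomial and give two criteria for the root to come from a pencil.

Let $C\subset\PP^2$ be a reduced curve of degree $d$ whose singularities are \emph{ordinary}: a point $p$ of multiplicity $m_p$ lies on $m_p$ smooth, pairwise transverse branches. The Alexander polynomial $\Delta_C$ is the characteristic polynomial of the monodromy on the first cohomology group of the Milnor fibre of the cone over $C$. Throughout \S\ref{s:forms} and \S\ref{s:order} we suppose that \emph{$\Delta_C$ has a root of order $N\ge7$}. In particular $N$ divides $d$.

Let $\Xt$ be the blow-up of the plane at all the singular points of $C$. We denote by $E_p$ the exceptional curves and by $H$ the class of a line. The normalization of $\Xt$ in the function field of (\ref{eq:cover}) is branched along a normal crossing divisor $R$, formed by the strict transform of $C$ and the $E_p$ with $N\nmid m_p$. It has only cyclic quotient singularities. Let $Y$ be its minimal resolution, $\pi:Y\to\Xt$ the natural map, and $\sigma$ the automorphism of $Y$ that multiplies $z$ by $e^{2\pi i/N}$. The curves contracted by $\pi$ are rational. By \cite{Es,Li}, the multiplicity of a primitive $N$-th root of unity in $\Delta_C$ equals its multiplicity as an eigenvalue of $\sigma$ on $H^1(Y,\CC)$.

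\begin{definition}
Let $0<t<N$ be prime to $N$. An \emph{eigenform of weight $t$} is a non-zero holomorphic $1$-form $\omega$ on $Y$ such that $\sigma^*\omega=e^{2\pi it/N}\omega$. The rational form $\omega/z^t$ comes from the plane and defines a foliation, denoted by $\Ff_\omega$.
\end{definition}

Since $\Delta_C$ has rational coefficients, all the primitive $N$-th roots of unity are roots. By the Hodge decomposition, for each $t$ prime to $N$ there is an eigenform of weight $t$ or $N-t$. As $N\ge7$, there are at least two linearly independent eigenforms.

For an eigenform $\omega$, let $\beta_\omega\in H^{1,1}(Y,\RR)$ be the class of $i\,\omega\wedge\overline\omega$. Set
\[
  D=\pi_*\sum_\omega\beta_\omega\in H^2(\Xt,\RR)=\operatorname{Pic}(\Xt)\otimes\RR,
\]
the sum running over a maximal linearly independent set of eigenforms. Let $S$ be the set of singular points with $D\cdot E_p>0$, let $X$ be the blow-up of the plane at $S$, and let $B\subset X$ be the strict transform of $C$.

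\begin{pro}\label{p:nef}
The class $D$ is the pull-back of a non-zero nef class on $X$, still denoted by $D$, which is orthogonal to every component of $B$. The set $S$ is not empty, $N$ divides $m_p$ for $p\in S$, and $B\sim NL$ for an integral divisor $L$ with $L^2\le0$.
\end{pro}

\begin{proof}
For a curve $\Gamma\subset\Xt$, the number $D\cdot\Gamma$ is a sum of integrals of semi-positive forms over the effective divisor $\pi^*\Gamma$. So $D$ is nef. It is non-zero because an eigenform cannot vanish on the preimages of all the lines.

An eigenform pulls back to zero on every irreducible curve contained in $\pi^{-1}(R)$. Indeed, either the curve is contracted by $\pi$, hence rational, or it is fixed pointwise by a non-trivial power of $\sigma$, and this power multiplies the form by a scalar different from $1$. Thus $D$ is orthogonal to the components of $R$. It follows that $N\mid m_p$ for $p\in S$, and hence that $B\sim dH-\sum_{p\in S}m_pE_p$ is divisible by $N$.

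By the definition of $S$, the class $D$ comes from $X$. Since $D\cdot B=0$, the Hodge index theorem gives $B^2\le0$. In particular $S\neq\emptyset$.
\end{proof}

\begin{definition}
We say that $C$ is \emph{fibred at $N$} if there is a morphism $\varphi:X\to\PP^1$ with connected fibres such that:
\begin{enumerate}
\item the class of a fibre is proportional to $B$, and $B$ is the union of the supports of some fibres, each of these fibres being a multiple of its support;
\item all the eigenforms are pull-backs from the curve $T$ in the Stein factorization $Y\to T\to\PP^1$.
\end{enumerate}
The genus of a general fibre of $\varphi$ is called the \emph{genus of the pencil}.
\end{definition}

\begin{lem}\label{l:descent}
Suppose that an eigenform $\omega$ is the pull-back of a form on a curve $T$ by a morphism $q:Y\to T$ with connected fibres. Then $q$ induces a morphism $\Xt\to T/\sigma\simeq\PP^1$ with connected fibres, which contracts the components of $R$.
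\end{lem}

\begin{proof}
The fibres of $q$ are the maximal connected curves on which $\omega$ vanishes. Hence $\sigma$ permutes them, and the curves over $R$ are contracted. The map $Y\to T/\sigma$ is invariant and contracts the exceptional curves of $\pi$, so it factors through $\Xt$. The fibres of the induced map are images of fibres of $q$, and the base is rational because $\Xt$ is.
\end{proof}

\begin{pro}\label{p:square}
If $L^2=0$, then $C$ is fibred at $N$.
\end{pro}

\begin{proof}
Let $L_Y$ be the pull-back of $L$ to $Y$. The numbers $\beta_\omega\cdot L_Y$ are non-negative, since $NL_Y$ is effective, and their sum is $D\cdot L=0$. Moreover $\beta_\omega^2=L_Y^2=0$. By the Hodge index theorem on $H^{1,1}(Y,\RR)$, each $\beta_\omega$ is a positive multiple of $L_Y$. So $\beta_\omega\cdot\beta_{\omega'}=0$, that is $\omega\wedge\omega'=0$, for any two of the chosen eigenforms.

By the Castelnuovo--de Franchis theorem, the eigenforms are all pull-backs by one fibration $q:Y\to T$, and the class of its fibres is proportional to $L_Y$. The fibres of the morphism given by Lemma~\ref{l:descent} are then proportional to $L$. This morphism therefore descends to $X$. The curve $B$ is vertical and $B^2=0$. By Zariski's lemma, each connected component of $B$ is a rational multiple of a fibre.
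\end{proof}

\begin{pro}\label{p:ruled}
Suppose that the leaves of some $\Ff_\omega$ are rational curves. Then $X$ has a fibration of genus $0$ whose fibre class is proportional to $D$, and $B$ is a sum of reduced fibres. In particular $C$ is fibred at $N$, with a pencil of genus $0$.
\end{pro}

\begin{proof}
The foliation has a rational first integral. Hence $\omega$ vanishes on the fibres of a fibration of a blow-up of $Y$ over a curve $T$, and it is the pull-back of a holomorphic form on $T$. As $T$ is not rational, the fibration is defined on $Y$. Lemma~\ref{l:descent} gives a morphism $\Xt\to\PP^1$ whose general fibre $F$ is a smooth rational curve disjoint from $R$. The preimage of $F$ consists of rational curves, so $D\cdot F=0$. Thus $D$ is proportional to $F$ and the morphism descends to $X$.

Since $L\cdot F=0$ and the generic fibre is a projective line, $L$ is linearly equivalent to a vertical divisor $V$. The divisor $B-NV$ is vertical and principal, so
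\[
  B\equiv\sum_je_jF_j \pmod N
\]
for some fibres $F_j$ and integers $e_j$. Each fibre has a component of multiplicity one, hence $e_j\equiv0$ or $1$. In the first case $F_j$ contains no component of $B$. In the second, all the multiplicities in $F_j$ are congruent to $0$ or $1$. Now $F_j$ is obtained from a smooth fibre by blowing up points. If it were not reduced, the first blow-up centred at a node would create a component of multiplicity $2$. So $F_j$ is reduced, and it is contained in $B$. Finally $L^2=0$, and Proposition~\ref{p:square} applies.
\end{proof}

\section{The order of a root}\label{s:order}

In this section we prove the general bound, Theorem~\ref{th:main}. We first describe the birational modifications of $X$ that will be needed, and then the inequality that holds on each of them.

\subsection{Models}

Let $E\subset X$ be a $(-1)$-curve. The number $B\cdot E$ is at least $-1$ and is divisible by $N$, so $L\cdot E\ge0$. Suppose that $L\cdot E=0$. Then either $E$ is disjoint from $B$, or it is a component of $B$ that meets the rest of $B$ transversally at one point. In both cases the image of $B$ under the contraction of $E$ is a reduced curve with ordinary singularities, whose pull-back is $B$. Also $D\cdot E=0$ in both cases; in the first one this is because the covering is trivial over $E$. So $L$ and $D$ descend, and the operation can be repeated.

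\begin{definition}
A \emph{model} is a pair $(X',B')$ obtained from $(X,B)$ by a sequence, possibly empty, of such contractions. We set
\[
  s(X')=\rho(X')-1\qquad\text{and}\qquad G(B')=\sum_i(g_i-1),
\]
where $\rho$ is the Picard number and the $g_i$ are the geometric genera of the components of $B'$.
\end{definition}

The numbers $K\cdot B$, $B^2$ and $K\cdot D$ are the same on all the models. The covering of $X'$ defined by (\ref{eq:cover}) is branched exactly along $B'$.

\subsection{The adjoint divisors}

We use the following theorem of Y.~Miyaoka (\cite{Mi}; see also \cite[Chapter~7]{Br}). If the canonical class $K_\Ff$ of a foliation on a smooth projective surface is not pseudo-effective, then the leaves of the foliation are rational curves.

\begin{pro}\label{p:ineq}
Let $\omega$ be an eigenform of weight $t$ such that $\Ff_\omega$ is not a foliation by rational curves. Then $K\cdot D\ge0$. Moreover, for every model and every rational $\alpha$ with $\max(1/3,\,1-t/N)\le\alpha\le1$,
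\begin{equation}\label{eq:ineq}
  \alpha(4-3\alpha)\,K\cdot B-\alpha^2B^2\le 8\,s(X')+6\alpha(2-\alpha)\,G(B').
\end{equation}
\end{pro}

\begin{proof}
Let $Z\to X'$ be the blow-up of the points of multiplicity at least $3$ of $B'$. Let $E$ be the reduced exceptional divisor and $B_Z$ the strict transform. Denote by $N_\Ff^*\subset\Omega^1_Z$ the conormal line bundle of $\Ff=\Ff_\omega$, so that $K_Z=K_\Ff+N_\Ff^*$.

The invariant tensor $\omega^{\otimes N}$ is a rational section of $(N_\Ff^*)^{\otimes N}$, regular outside $B_Z+E$. Over a general point of $B_Z$, the covering has local coordinates $(z,v)$, where $u=z^N$ is an equation of $B_Z$. As $\omega$ is holomorphic of weight $t$,
\[
  \omega=z^t\Big(a(u,v)\frac{du}{u}+b(u,v)\,dv\Big)
\]
with $a$ and $b$ holomorphic. Hence $\omega^{\otimes N}$ has a pole of order at most $N-t$ along $B_Z$. Over a general point of $E$, the form $\omega$ is a combination with holomorphic coefficients of pull-backs of logarithmic forms, so the pole along $E$ has order at most $N$.

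Therefore $N_\Ff^*+\alpha B_Z+E$ is $\QQ$-linearly equivalent to an effective divisor. By Miyaoka's theorem,
\[
  K_Z+\alpha B_Z+E=K_\Ff+(N_\Ff^*+\alpha B_Z+E)
\]
is pseudo-effective. Intersecting with the pull-back of $D$ gives $K\cdot D\ge0$, and (\ref{eq:ineq}) follows from Proposition~\ref{p:BMY}.
\end{proof}

We shall mostly use $\alpha=2/3$, which is allowed when $t\ge N/3$, and $\alpha=1$, which is always allowed. They give respectively
\begin{align}
  K\cdot B-\tfrac13B^2&\le6\,s(X')+4\,G(B'),\label{eq:23}\\
  K\cdot B-B^2&\le8\,s(X')+6\,G(B').\label{eq:1}
\end{align}

\subsection{The bound}

Set $g(C)=0$ if all the components of $C$ are rational. Otherwise set $g(C)=1+\sum(g_i-1)$, the sum being taken over the non-rational components. For an irreducible curve this is the geometric genus. For every model, $G(B')\le g(C)-1$.

\begin{thm}\label{th:main}
Let $C$ be a reduced plane curve with ordinary singularities, and let $N$ be the order of a root of $\Delta_C$. If
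\[
  N(N+3)>12\,g(C)+168,
\]
then $C$ is fibred at $N$. If $N>2\,g(C)+37$, then $C$ is fibred at $N$ with a pencil of genus $0$ or $1$.
\end{thm}

\begin{proof}
The second hypothesis implies the first, and the first implies $N\ge12$. Take $t=(N-1)/2$, $N/2-1$ or $N/2-2$, according to whether $N$ is odd, divisible by $4$, or congruent to $2$ modulo $4$. Then $t$ is prime to $N$ and $N/3\le t\le N/2$. So there is an eigenform $\omega$ of weight at least $N/3$. By Proposition~\ref{p:ruled} we may suppose that $\Ff_\omega$ is not a foliation by rational curves.

Choose a model on which $L\cdot E\ge1$ for every $(-1)$-curve $E$. Since $K\cdot D\ge0$, the class $-K$ is not big. Hence $X'$ is neither the plane nor a Hirzebruch surface, that is $\rho(X')\ge3$.

\medskip
\emph{Claim.} The divisor $K+L$ is nef on $X'$.

\smallskip
Otherwise it is negative on an extremal ray of the closed cone of curves. Suppose first that $L$ is negative on this ray. Then so is some component $\Gamma$ of $B'$, and the ray is spanned by $\Gamma$. Write $L\cdot\Gamma=-j$ with $j\ge1$. As $B'$ is reduced, $\Gamma^2\le B'\cdot\Gamma=-Nj$. By adjunction $K\cdot\Gamma\ge Nj-2\ge j$, a contradiction.

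So $L$ is non-negative and $K$ is negative on the ray. By Mori's cone theorem and $\rho(X')\ge3$, the ray is spanned by a $(-1)$-curve $E$. But $(K+L)\cdot E\ge0$ by the choice of the model. This proves the claim.

\medskip
Set $\kappa=K\cdot L$ and $w=-L^2\ge0$. Since $K^2=9-s(X')$, the inequalities $(K+L)^2\ge0$ and $(K+L)\cdot B'\ge0$ read
\[
  s(X')\le9+2\kappa-w\qquad\text{and}\qquad\kappa\ge w.
\]
Substituting the first one in (\ref{eq:23}), we obtain
\begin{equation}\label{eq:final}
  (N-12)\,\kappa+\Big(\frac{N^2}{3}+6\Big)w\le50+4\,g(C).
\end{equation}
If $w\ge1$, then $\kappa\ge1$ and (\ref{eq:final}) gives $N(N+3)\le12\,g(C)+168$. Hence $w=0$, and $C$ is fibred at $N$ by Proposition~\ref{p:square}.

Now $\kappa$ is even, because $L^2=0$. If $\kappa\ge2$, then (\ref{eq:final}) gives $N\le2\,g(C)+37$. If $\kappa=0$, the fibres have genus $1$.
\end{proof}

\section{Applications and examples}\label{s:appl}

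\subsection{Irreducible curves}

A curve is said to be of \emph{torus type} if its homogeneous equation can be written as $P^a+Q^b$ with $a,b\ge2$.

\begin{cor}
Let $C$ be an irreducible curve of geometric genus $g$ with ordinary singularities, and let $N$ be the order of a root of $\Delta_C$. Then $N\le2g+37$. If $C$ is not of torus type, then $N(N+3)\le12g+168$. If in addition $C$ is rational, then $N$ equals $6$ or $10$.
\end{cor}

\begin{proof}
Suppose that $N\ge7$ and that $C$ is fibred at $N$. The curve $T$ carries two independent holomorphic forms, so $T\to\PP^1$ has at least three branch points. Consider one of them whose fibre $F$ is disjoint from $B$. The covering is \'etale near $F$, so the ramification index of $T$ at a point above it divides all the multiplicities of $F$. Thus $F$ is a multiple fibre.

Since $B$ is irreducible, $\varphi$ has at least two multiple fibres disjoint from $B$. It cannot have three multiple fibres, because $X$ is simply connected. Hence $B$ is a reduced fibre and $C$ is of torus type. Moreover, on a rational surface, a fibration of genus $0$ has no multiple fibre, and a fibration of genus $1$ has at most one. So the pencil has genus at least $2$.

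The two bounds now follow from Theorem~\ref{th:main}. For $g=0$ the second gives $N\le11$. By Zariski's theorem \cite{Za}, $N$ is neither $1$ nor a prime power.
\end{proof}

\subsection{Conic-line arrangements}

A union of $b\ge3$ general members of a general pencil of lines or conics has a root of order $b$. These curves must therefore be left aside. Recall that a Halphen pencil of index $2$ is a pencil of sextics of genus $1$ with nine double base points. One of its members is a double cubic.

\begin{thm}\label{th:conics}
Let $C$ be a union of lines and smooth conics with ordinary singularities. Suppose that $C$ is not a union of members of a pencil of lines or of a pencil of conics.
\begin{enumerate}
\item Every root of $\Delta_C$ has order at most $8$.
\item There is a root of order $8$ if and only if $C$ consists of twelve smooth conics forming four members of a Halphen pencil of index $2$.
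\item If there is a root of order $7$, then $C$ is fibred at $7$.
\end{enumerate}
Each of the orders $1,\dots,8$ occurs for some such curve.
\end{thm}

\begin{proof}
Let $N\ge7$ be the order of a root and let $\ell$ be the number of lines in $C$. We work on $X$. Set $s=s(X)$, the cardinality of $S$. Then
\[
  K\cdot B=\sum_{p\in S}m_p-3d,\qquad
  B^2=d^2-\sum_{p\in S}m_p^2,\qquad
  G(B)=-\frac{d+\ell}{2}.
\]
We distinguish two cases.

\medskip
\emph{First case.} Some $\Ff_\omega$ is a foliation by rational curves.

By Proposition~\ref{p:ruled}, $C$ is fibred at $N$. We show that $N=7$. The curve $B$ is the sum of $b$ reduced fibres of class $F=eH-\sum_{p\in S}n_pE_p$, with all $n_p\ge1$. The fibration has a section, so $N$ divides $b$. By hypothesis $e\ge3$, and then $n_p\le e-1$. From $F^2=0$ and $K\cdot F=-2$ we get $\sum n_p=3e-2$ and
\[
  (e-1)(e-2)=\sum n_p(n_p-1)\le(e-1)\sum(n_p-1)=(e-1)(3e-2-s).
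\]
Hence $s\le2e$. Each of the $b$ fibres has at least $\lceil e/2\rceil$ components, so
\[
  N\big(\lceil e/2\rceil-1\big)\le\rho(X)-2\le2e-1.
\]
For $e\ge3$ this is impossible if $N\ge8$.

\medskip
\emph{Second case.} No $\Ff_\omega$ is a foliation by rational curves.

Inequality (\ref{eq:1}) becomes
\begin{equation}\label{eq:eight}
  \sum_{p\in S}(m_p-8)+3\ell\le B^2\le0.
\end{equation}
As $S$ is not empty and $N$ divides each $m_p$, we have $N\le8$. This proves the first assertion.

Let $N=8$. Then (\ref{eq:eight}) forces $m_p=8$ for $p\in S$, $\ell=0$ and $B^2=0$. Writing $d=8k$, we get $s=k^2$, $K\cdot B=8k(k-3)$ and $G(B)=-4k$. For $7/8\le\alpha<1$, inequality (\ref{eq:ineq}) simplifies to
\[
  (3\alpha-1)\,k\le6\alpha,
\]
and $\alpha=7/8$ gives $k\le3$. On the other hand $B$ is a positive multiple of $D$ by the Hodge index theorem, so $K\cdot B\ge0$. Hence $k=3$ and $L=-K$, and $C$ consists of twelve conics.

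By Proposition~\ref{p:square}, $X$ has a fibration of genus $1$. The connected components $B_1,\dots,B_r$ of $B$ are supports of fibres, with $B_j\sim-b_jK$ and $\sum b_j=8$. The degree $3b_j$ of $B_j$ is even, so $r\le4$. Counting the components of the fibres gives $12-r\le\rho(X)-2=8$. Thus $r=4$ and all the $b_j$ equal $2$. At most one fibre is multiple, so the fibre class is $-2K$, and the pencil is a Halphen pencil of index $2$.

Let $N=7$ and $w=-L^2$. There is an eigenform of weight $3$ or $4$, so (\ref{eq:23}) holds and gives
\[
  \sum_{p\in S}m_p-d+\frac{49}{3}\,w\le6s.
\]
We have $d\le(\sum m_p^2)^{1/2}$, and the function $\sum m_p-(\sum m_p^2)^{1/2}$ is non-decreasing in each variable. Hence $\sum m_p-d\ge7(s-\sqrt s)$, and
\[
  \frac{49}{3}\,w\le7\sqrt s-s\le\frac{49}{4}.
\]
So $w=0$, and Proposition~\ref{p:square} yields the third assertion.

The converse in the second assertion and the existence statement are proved in the next subsection.
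\end{proof}

\subsection{The orders that occur}

The root $1$ occurs for every reducible curve. For the other orders we use the following remark. Suppose that $M$ divides $d$ and that the affine equation of $C$ has the form
\begin{equation}\label{eq:shape}
  f=Q^M\prod_{j=1}^b(\varphi-\lambda_j),
\end{equation}
where $Q$ and $\varphi$ are rational functions, $b\ge3$, and the $\lambda_j$ are distinct. For any divisor $N>1$ of $M$, the surface (\ref{eq:cover}) dominates equivariantly the curve $z^N=\prod_j(u-\lambda_j)$. This is a cyclic covering of the line, totally ramified over at least three points, so every primitive $N$-th root of unity is an eigenvalue on its first cohomology group. Hence $\Delta_C$ has roots of order $N$.

In particular, take $b\ge3$ reduced members $P-\lambda_jQ^2$ of a Halphen pencil of index $2$ with double cubic $Q^2$. Their product has the form (\ref{eq:shape}), with $\varphi=P/Q^2$ and $M=2b$. For $b=4$ this gives the converse in Theorem~\ref{th:conics}.

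\begin{exa}[The Hesse arrangement of conics]\label{ex:8}
Let $\Gamma$ be a smooth cubic with a flex as origin, and let $\tau\in\Gamma$ be a point of order $2$. The nine points of $\tau+\Gamma[3]$ form an affine plane over $\mathbb F_3$, and no three of them are collinear in $\PP^2$. The six points outside an affine line have sum zero, so they lie on a smooth conic. We obtain twelve conics, grouped into four triples by the parallel classes of affine lines.

Two conics from different triples share four of the nine points, so they are transverse. Two conics from the same triple share three of the points. These three points are permuted cyclically by a translation of order $3$, which extends to the plane and preserves both conics. A tangency at one of them would thus contradict B\'ezout's theorem. So all the singularities are ordinary.

On the blow-up at the nine points, the four triples give connected divisors of class $-2K$, disjoint from each other and from the strict transform of $\Gamma$. Hence they lie in one pencil together with $2\Gamma$. The four triples give the orders $2$, $4$ and $8$. Three of them give the orders $3$ and $6$.
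\end{exa}

\begin{exa}[Order $7$]\label{ex:7}
Let $\varepsilon$ be a primitive cube root of unity. Take the triangle $xyz=0$ and the nine smooth conics
\[
  q_{ij}=q(x,\varepsilon^iy,\varepsilon^jz),\qquad q=x^2+y^2+z^2+xy+yz+zx.
\]
Consider the nine points $(1:\varepsilon^k:0)$, $(0:1:\varepsilon^k)$ and $(\varepsilon^k:0:1)$. Each conic meets each side of the triangle in two of them. Group the conics into three triples according to the value of $i+j$ modulo $3$.

Two conics from different triples share four of the nine points. Two conics from the same triple share one point on each side. They are transverse by the preceding symmetry argument: the cyclic permutation of the coordinates preserves each of the conics $q_{00}$, $q_{12}$, $q_{21}$, and the other triples are projective images of this one. So the singularities are ordinary.

As before, the three triples lie in a pencil with $(xyz)^2$. The equation of the arrangement has the form (\ref{eq:shape}) with $Q=xyz$, $b=3$ and $M=7$. Note that equality holds in (\ref{eq:eight}) for this arrangement, as it does for the twelve conics of Example~\ref{ex:8}.
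\end{exa}

\begin{exa}[Order $5$]
Let $p_0,\dots,p_5$ be general points. The cubics that are singular at $p_0$ and pass through the other five points form a pencil. For $1\le j\le5$, the line $p_0p_j$ and the conic through the five points different from $p_j$ meet transversally and form a member of the pencil. The strict transforms of different members are disjoint, so the union of these five members has ordinary singularities. If $Q$ is a sixth member, the equation of the union has the form (\ref{eq:shape}) with $M=b=5$.
\end{exa}

\appendix
\section{A computation of Chern numbers}

The proof of Proposition~\ref{p:ineq} relies on the following case of A.~Langer's inequality \cite[Theorem~0.1]{La}. Let $Z$ be a smooth projective surface and let $\Theta=\sum a_i\Theta_i$ be a $\QQ$-divisor with $0\le a_i\le1$, whose support has only nodes. If $K_Z+\Theta$ is pseudo-effective, then
\begin{equation}\label{eq:Langer}
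  (K_Z+\Theta)^2\le3\Big(e(Z)-\sum_ia_i\,e(\widetilde\Theta_i)+\sum_{\text{nodes}}a'a''\Big).
\end{equation}
Here $e$ is the topological Euler number, $\widetilde\Theta_i$ is the normalization of $\Theta_i$, and $a'$, $a''$ are the coefficients of the two branches at a node. The hypothesis in \cite{La} is that a multiple of $K_Z+\Theta$ is effective. For such pairs this is equivalent to pseudo-effectivity, by \cite{Fu}.

\begin{pro}\label{p:BMY}
Let $X$ be a smooth rational surface with $\rho(X)=s+1$. Let $B\subset X$ be a reduced curve with ordinary singularities, and set $G=\sum(g_i-1)$ over its components. Let $Z\to X$ be the blow-up of the points of multiplicity at least $3$, with reduced exceptional divisor $E$ and strict transform $B_Z$. If $\alpha\in[1/3,1]$ is rational and $K_Z+\alpha B_Z+E$ is pseudo-effective, then
\[
  \alpha(4-3\alpha)\,K_X\cdot B-\alpha^2B^2\le8s+6\alpha(2-\alpha)\,G.
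\]
\end{pro}

\begin{proof}
Let $t_m$ be the number of points of multiplicity $m$ of $B$, and set $\Theta=\alpha B_Z+E$. Since $K_X^2=9-s$,
\[
  (K_Z+\Theta)^2=9-s+2\alpha\,K_X\cdot B+\alpha^2B^2-\sum_{m\ge3}(\alpha m-2)^2\,t_m.
\]
Since $e(X)=3+s$, the bracket in (\ref{eq:Langer}) equals
\[
  3+s+2\alpha G+\alpha^2t_2+\sum_{m\ge3}(\alpha m-1)\,t_m.
\]
Therefore
\[
  2\alpha\,K_X\cdot B+\alpha^2B^2\le4s+6\alpha G+3\alpha^2t_2+\sum_{m\ge3}(\alpha^2m^2-\alpha m+1)\,t_m.
\]
For $m\ge3$,
\[
  \tfrac32\alpha^2m(m-1)-(\alpha^2m^2-\alpha m+1)=\tfrac12\alpha^2m(m-3)+\alpha m-1\ge0.
\]
So the terms involving the $t_m$ add up to at most $\frac32\alpha^2\sum_{m\ge2}m(m-1)\,t_m$. By adjunction,
\[
  \sum_{m\ge2}m(m-1)\,t_m=B^2+K_X\cdot B-2G.
\]
Substituting and multiplying by $2$ gives the stated inequality.
\end{proof}

\end{document}
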